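\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tens}{\otimes}
\newcommand{\extd}{{\rm d}}
\newcommand{\id}{{\rm id}}
\newcommand{\eps}{\epsilon}
\newcommand{\ei}{\hat{i}}
\newcommand{\ej}{\hat{j}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks[1]

\begin{document}

\title[Quantum geometry of the lattice and $q$-deformation]{Quantum Riemannian geometry of the $d$-dimensional lattice and $q$-deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small {\rm ABSTRACT} We classify, for every $d$, the quantum Riemannian geometries of K\"ahler type on $\Z^d$, meaning those whose quantum Levi-Civita connection preserves the splitting into forward and backward arrows. The exterior algebra ranges over all factorisable ones of Grassmann size. The general solution is given by determinants built from one matrix, $d$ vectors and $2d$ free functions of one variable, and the connection is unique. The usual Grassmann calculus gives only products. For $d\ge2$ it has no quantum Levi-Civita connection at all for a generic metric, K\"ahler or not. The other calculi give curved geometries: every space of constant curvature, in any dimension and signature, is locally a continuum limit together with its connection and Riemann tensor. On a lattice Weyl alcove, positivity forces the direction dependence of the metric to be given by quantum dimensions of $U_q(gl_d)$ at a root of unity, and we construct solutions whose generalised braiding is the Hecke braiding up to a rescaling of arrows. For $d=2$ these quantum dimensions are the $q$-integers that Argota-Quiroz and Majid found on the discrete interval.
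\end{quote}

\section{Introduction}

One aim of quantum Riemannian geometry (QRG) is to replace spacetime by a graph while keeping exact laws of differential geometry. In the formalism of \cite{BegMa,Ma:gra}, a metric on a graph is a real weight on each arrow. Curvature comes from a quantum Levi-Civita connection (QLC), a bimodule connection that is torsion free and metric compatible. The equations for a QLC are nonlinear and need not have a solution, and the survey \cite{Ma:alg4} notes that they have had to be treated case by case. Solved cases include the integer line and polygons \cite{Ma:haw,ArgMa1,BSZ}, the square \cite{Ma:sq}, the interval \cite{ArgMa}, stars \cite{BegMa:gra} and, most recently, trees \cite{Ma:tree}, where an ADE classification appears. Each of these is one-dimensional or is a single plaquette. For lattices of higher dimension, which a lattice theory of gravity needs, we know only of results for special metrics, as on the discrete torus in \cite{BSZ}.

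The interval already showed that the equations contain hidden structure. Argota-Quiroz and Majid \cite{ArgMa} found that on the graph $A_n$ the ratio of the two weights on the $m$th edge, which they call the direction coefficient, must be $(m+1)_q/(m)_q$ for a positive metric. Here $(m)_q=(q^m-q^{-m})/(q-q^{-1})$ and $q=e^{\imath\pi/(n+1)}$. They asked whether a quantum group is responsible, suggesting $u_q(sl_{n+1})$, and whether there is a link with integrable spin chains.

In this paper we solve the QLC equations on $\Z^d$, in every dimension, for geometries of K\"ahler type. Forward and backward arrows play the role of holomorphic and antiholomorphic forms, and the connection is asked to preserve this splitting, as the edge-symmetric solution on $\Z$ in \cite{Ma:haw} does. The key step is to treat the exterior algebra as an unknown along with the metric, keeping only its classical size. Theorem~\ref{main} then gives all solutions. Their direction coefficients are
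\[ \frac{g_{x\to y}}{g_{y\to x}}=\frac{\tau(y)}{\tau(x)},\qquad \tau(x)=\det\big(v_iM^{x_i}\big)_{i=1,\dots,d},\]
for an invertible matrix $M$ and row vectors $v_i$, so that $\tau$ is a wave function of $d$ free fermions on a chain. Once $\tau$ is chosen, the remaining equations are linear and we solve them in closed form.

This has three consequences. First, the usual translation-invariant calculus is a degenerate member of the family and sees only product geometries. Dropping the K\"ahler condition does not rescue it, since for $d\ge2$ a generic metric has no QLC (Proposition~\ref{nogo}). Second, a boundary forces $q$-deformation in every dimension (Theorem~\ref{alcove}). On a Weyl alcove, positivity singles out the quantum dimensions of $U_q(gl_d)$. The coefficients of \cite{ArgMa} are the case $d=2$, which points to $U_q(gl_2)$ at level $n-1$ as their origin. Third, the solutions are curved. They include exact lattice versions of patches of spheres, hyperbolic spaces and de Sitter spaces, with the correct classical limits of the connection and the curvature (Theorem~\ref{limit}).

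The closest earlier work is by Beggs and Majid. In \cite{BegMa:com} they put factorisable complex structures on Cayley graphs and recover the QLC on $\Z$ from Chern connections. The hermitian form of metric compatibility that we use is from \cite{BegMa:gra}. K\"ahler structures on polygons appear in \cite{JR}. We were also guided by the forward and backward data and the $\tau$-function of a quadrilateral lattice, due to Doliwa and Santini \cite{DS}, although no result of theirs is needed. We do not classify the QLCs that fail to be K\"ahler.

Section~\ref{secpre} recalls the formalism and describes the exterior algebras. Section~\ref{secloc} reduces the QLC conditions to equations on a plaquette, which Section~\ref{secgen} solves. Alcoves are treated in Section~\ref{secq}, and the Laplacian and continuum limit in Section~\ref{seclim}. We end with some open questions.

\section{Recap of quantum Riemannian geometry on graphs}\label{secpre}

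\subsection{Metrics and connections}

The facts in this subsection are from \cite{Ma:gra} and \cite[Chaps.~1, 8]{BegMa}. Let $X$ be a locally finite graph without triangles, with each edge read as two arrows, and let $A=\C(X)$. The 1-forms are linear combinations, possibly infinite, of the arrows $\omega_{x\to y}$, and tensors over $A$ are combinations of paths. We have $\omega_{x\to y}^*=-\omega_{y\to x}$ and we write $\theta$ for the sum of all arrows. Every exterior algebra obeys
\begin{equation}\label{max} \sum_{y:\,x\to y\to u}\omega_{x\to y}\wedge\omega_{y\to u}=0\quad (x\ne u)\end{equation}
and has $\extd=[\theta,\ \}$. Adding any $*$-stable bimodule of quadratic relations to (\ref{max}) gives an exterior algebra. A metric and its inverse are
\[ g=\sum_{x\to y}g_{x\to y}\,\omega_{x\to y}\tens\omega_{y\to x},\qquad (\omega_{x\to y},\omega_{y\to x})=\frac{\delta_x}{g_{y\to x}},\]
with real nonzero weights. It is positive if all weights are positive.

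As there are no triangles, bimodule connections have the form $\nabla\omega=\theta\tens\omega-\sigma(\omega\tens\theta)$ for a bimodule map $\sigma$ on $\Omega^1\tens_A\Omega^1$. Such a connection is torsion free, metric compatible or $*$-preserving when, respectively,
\[ \wedge(\sigma+\id)=0,\qquad \sigma_{12}\sigma_{23}(g\tens\theta)=\theta\tens g,\qquad (\dagger\sigma)^2=\id,\]
where $\dagger$ reverses paths and conjugates coefficients. By a QLC we mean a connection with all three properties.

The map $\sigma$ preserves endpoints. Let $\sigma_{xu}(v,y)$ be the coefficient of the path $x\to v\to u$ in the image of $x\to y\to u$. Metric compatibility reads $\sum_y\sigma_{xu}(v,y)g_{x\to y}\sigma_{yw}(u,x)=\delta_{vw}g_{w\to u}$. In other words, each matrix $\sigma_{xu}$ is invertible and
\begin{equation}\label{met} g_{w\to u}\,\sigma_{xu}^{-1}(y,w)=g_{x\to y}\,\sigma_{yw}(u,x)\end{equation}
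for every closed walk $x\to w\to u\to y\to x$. The $*$-preserving condition is
\begin{equation}\label{real} \sigma_{xu}^{-1}=\overline{\sigma_{ux}}.\end{equation}
Given this, (\ref{met}) takes the hermitian form of \cite{BegMa:gra},
\begin{equation}\label{herm} g_{w\to u}\,\overline{\sigma_{ux}(y,w)}=g_{x\to y}\,\sigma_{yw}(u,x).\end{equation}

\subsection{Exterior algebras on $\Z^d$}

Let $\ei$ be the $i$th unit vector and $\one=\sum_i\ei$. The forms $e^{\pm i}=\sum_x\omega_{x\to x\pm\ei}$ are a basis of $\Omega^1$. The forward forms $e^i$ span $\Omega^{1,0}$ and the backward forms $e^{-i}$ span $\Omega^{0,1}$. Coefficients are written on the left, so they are functions of the starting vertex $x$. Relations (\ref{max}) say that $e^a\wedge e^b=-e^b\wedge e^a$ whenever $a+b\ne0$.

We call $\Omega$ {\em factorisable} if the monomials
\[ e^{-j_1}\wedge\cdots\wedge e^{-j_r}\wedge e^{i_1}\wedge\cdots\wedge e^{i_s},\qquad j_1<\cdots<j_r,\quad i_1<\cdots<i_s,\]
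are a basis over $A$, and so are those with the two blocks exchanged. This is a factorisable Dolbeault complex in the sense of \cite[Chap.~7]{BegMa} whose two halves are Grassmann algebras. Since $e^i\wedge e^{-i}$ commutes with functions, we then have
\begin{equation}\label{rel} e^i\wedge e^{-i}+\sum_jU_{ji}(x)\,e^{-j}\wedge e^j=0\end{equation}
for an invertible matrix $U(x)$, which determines $\Omega$. Applying $*$ shows that $U$ is real. We put $V=U^{-1}$. The usual Grassmann calculus is $U=1$. The mixed relations are encoded by the bimodule isomorphism $T:\Omega^{1,0}\tens_A\Omega^{0,1}\to\Omega^{0,1}\tens_A\Omega^{1,0}$,
\[ T(e^i\tens e^{-j})=-e^{-j}\tens e^i\quad(i\ne j),\qquad T(e^i\tens e^{-i})=-\sum_jU_{ji}\,e^{-j}\tens e^j.\]

A QLC is {\em K\"ahler} if $\nabla\Omega^{1,0}\subseteq\Omega^1\tens_A\Omega^{1,0}$ and $\nabla\Omega^{0,1}\subseteq\Omega^1\tens_A\Omega^{0,1}$. Equivalently, the second arrow of the output of $\sigma$ has the same type as the first arrow of its input. A {\em K\"ahler QRG} on $\Z^d$ is a factorisable exterior algebra with a metric and a K\"ahler QLC.

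The next lemma shows that factorisability brings in matrices whose $i$th row depends only on $x_i$. Classically these are called St\"ackel matrices.

\begin{lemma}\label{stackel} Let $\psi_1,\dots,\psi_d:\Z\to\R^d$ be row vectors such that the matrix $\Psi(x)$ with rows $\psi_i(x_i)$ is invertible for all $x$. Then
\[ U(x)=\Psi(x-\one)\Psi(x)^{-1}\]
defines a factorisable exterior algebra $\Omega_\psi$. Conversely, every factorisable exterior algebra with all $U_{ii}$ nowhere zero has this form.
\end{lemma}
\proof For this $U$, relations (\ref{rel}) are equivalent to the $d$ components of
\begin{equation}\label{relpsi} \sum_i\big(\psi_i(x_i)\,e^i\wedge e^{-i}+\psi_i(x_i-1)\,e^{-i}\wedge e^i\big)=0.\end{equation}
We use $T$ and the Grassmann relations as rewriting rules. By the diamond lemma \cite{Ber}, the ordered monomials are a basis provided that moving a forward arrow through a relation among backward arrows gives a sum of such relations followed by forward arrows, and likewise with the types exchanged.

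Put $\theta^\pm=\sum_ie^{\pm i}$. The relations among backward arrows are the parts of $\theta^-\tens\theta^-$ with fixed endpoints. The components of $\xi=\sum_i\psi_i(x_i)e^i$ are a left basis of $\Omega^{1,0}$, and $T(\xi\tens\theta^-)=-\theta^-\tens\xi$. Hence $T_{23}T_{12}$ sends $\xi\tens\theta^-\tens\theta^-$ to $\theta^-\tens\theta^-\tens\xi$. Fixing endpoints and taking linear combinations of components gives the first condition. The second follows in the same way from $T(\theta^+\tens\xi')=-\xi'\tens\theta^+$, where the components of $\xi'=\sum_i\psi_i(x_i-1)e^{-i}$ are a right basis of $\Omega^{0,1}$. The monomials in the other order span, since $T$ is invertible, and so are a basis by counting at each vertex.

Conversely, let $\Pi_j(x)$ be the identity matrix with its $j$th row replaced by that of $U(x)$. Its determinant is $U_{jj}(x)\ne0$. For $\alpha\in\C^d$ write $\alpha_x=\sum_i\alpha_i\omega_{x\to x+\ei}$. The relations give
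\[ \alpha_x\wedge\theta^-=-\sum_j\omega_{x\to x-\ej}\wedge(\Pi_j(x)\alpha)_{x-\ej}.\]
Apply this twice and use $\theta^-\wedge\theta^-=0$. Independence of the ordered monomials in degree 3 gives $\Pi_i(x-\ej)\Pi_j(x)=\Pi_j(x-\ei)\Pi_i(x)$. There is therefore an invertible real matrix $\Psi(x)$ with $\Psi(x-\ej)=\Pi_j(x)\Psi(x)$. The rows $i\ne j$ of this equation say that row $i$ of $\Psi$ depends only on $x_i$. Row $j$ then says that $\Psi(x-\one)=U(x)\Psi(x)$. \endproof

\subsection{Lattice alcoves}\label{secalc}

For integers $L>d\ge2$, we also consider the induced subgraph
\[ X_L=\{x\in\Z^d\ |\ x_1>x_2>\cdots>x_d>x_1-L\}.\]
It is a simplex times a line in the direction $\one$. We read indices cyclically with $x_0=x_d+L$. Then $x+\ei\notin X_L$ exactly when $x_{i-1}=x_i+1$, and in that case the backward step in direction $i-1$ is blocked as well.

The set $X_L$ is closed under coordinatewise maxima and minima. Hence a 2-path made of a forward and a backward step in different directions always lies on a plaquette. A forward 2-path need not, and we call it {\em lone} if it does not. On $\Z^d$ the lone paths are the straight ones. On either graph, $\Omega$ is {\em factorisable in degree 2} if its quadratic relations are exactly (\ref{max}) and (\ref{rel}), where $U(x)$ is real and invertible with rows and columns indexed by the arrows present at $x$.

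If $x\le y$ coordinatewise in $X_L$, there is a forward path from $x$ to $y$. Indeed, if $x_i<y_i$ and step $i$ is blocked then $x_{i-1}<y_{i-1}$, and not all steps are blocked since $L>d$. Any two such paths differ by moves across plaquettes, by induction on the length and closure under maxima. Any two vertices have a common upper bound. It follows, on $X_L$ as on $\Z^d$, that a nowhere zero function on forward arrows with trivial holonomy around plaquettes has the form $\mu(x+\ei)/\mu(x)$.

\section{Explicit equations on a plaquette}\label{secloc}

We write $g_i(x)=g_{x\to x+\ei}$ and $g_i'(x)=g_{x+\ei\to x}$, so the direction coefficients are $\phi_i=g_i/g_i'$.

\begin{lemma}\label{local} Let $X$ be $\Z^d$ or $X_L$ and let $\Omega$ be factorisable in degree 2. A metric has at most one K\"ahler QLC. It has one if and only if $\phi_i(x)=\mu(x+\ei)/\mu(x)$ for a nowhere zero real function $\mu$ such that
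\begin{gather}
g_j'(x+\ei)-g_j'(x)=U_{ji}(x+\ej)\,g_i'(x+\ej),\label{E1}\\
1-U_{ji}(x+\ej)\,U_{ij}(x+\ei)=\frac{\mu(x)\mu(x+\ei+\ej)}{\mu(x+\ei)\mu(x+\ej)},\label{E2}\\
\mu(x+\ei)\,V_{ji}(x+\ei)=-\mu(x+\ej)\,U_{ji}(x+\ej)\label{E3}
\end{gather}
on every plaquette $x,x+\ei,x+\ej,x+\ei+\ej$, for both orders of $i,j$, and
\begin{equation}\label{E4} U_{ji}(x)V_{ij}(x)=\frac{\mu(x+\ei)\mu(x-\ej)}{\mu(x)^2}\end{equation}
on every lone path $x-\ej\to x\to x+\ei$. The QLC has $\sigma=-T^{\pm1}$ on mixed tensors,
\begin{equation}\label{sig} \sigma(e^i\tens e^j)=\frac{U_{ij}(x+\ei)g_j'(x+\ei)}{g_i'(x)}\,e^i\tens e^j+(1-\delta_{ij})\frac{g_i'(x+\ej)}{g_i'(x)}\,e^j\tens e^i\end{equation}
on forward tensors (omitting absent paths), and $\sigma=\dagger\sigma^{-1}\dagger$ on backward tensors.
\end{lemma}
\proof A K\"ahler $\sigma$ exchanges $\Omega^{1,0}\tens_A\Omega^{0,1}$ and $\Omega^{0,1}\tens_A\Omega^{1,0}$, and $\wedge$ is injective on each. So torsion freeness on mixed tensors means exactly that $\sigma=-T^{\pm1}$. These blocks obey (\ref{real}) as $U$ is real. Torsion freeness imposes nothing on a lone path or its reverse. On a plaquette with $u=x+\ei+\ej$, it says that
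\[ \sigma_{xu}=\begin{pmatrix}\rho_{ij}-1&\rho_{ji}\\ \rho_{ij}&\rho_{ji}-1\end{pmatrix},\qquad \sigma_{ux}=\begin{pmatrix}\tilde\rho_{ij}-1&\tilde\rho_{ji}\\ \tilde\rho_{ij}&\tilde\rho_{ji}-1\end{pmatrix}\]
for some coefficients, where the intermediate vertices are ordered as $x+\ei,x+\ej$. It remains to impose (\ref{herm}), and (\ref{real}) on the unmixed blocks.

For a walk around a plaquette, one of the two entries of $\sigma$ in (\ref{herm}) comes from a mixed block and equals 1. These walks give exactly
\[ \rho_{ij}=\frac{g_i'(x+\ej)}{g_i'(x)},\qquad \tilde\rho_{ij}=\frac{g_j(x)}{g_j(x+\ei)}\]
for both orders. Put $\lambda=\rho_{ij}+\rho_{ji}-1$. Multiplying the two matrices shows that (\ref{real}) is equivalent to $\rho_{ij}=\lambda\tilde\rho_{ij}$ and $\rho_{ji}=\lambda\tilde\rho_{ji}$, i.e., to
\begin{equation}\label{closed} \frac{\phi_j(x+\ei)}{\phi_j(x)}=\frac{\phi_i(x+\ej)}{\phi_i(x)}=\frac{\lambda}{\rho_{ij}\rho_{ji}}=1-\frac{\rho_{ji}-1}{\rho_{ij}}\cdot\frac{\rho_{ij}-1}{\rho_{ji}}.\end{equation}
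The first equality is equivalent to the existence of $\mu$.

For the walks with a repeated vertex, (\ref{herm}) says that
\[ g_{p\to x}\,\sigma_{xx}(r,p)=g_{x\to r}\,\overline{\sigma_{rp}(x,x)}\]
for all neighbours $p,r$ of $x$. Both sides vanish if $x\to p$ and $x\to r$ have the same type. The other cases give
\begin{equation}\label{diag} \sigma_{x-\ej,x+\ei}(x,x)=\frac{U_{ji}(x)g_i'(x)}{g_j'(x-\ej)},\qquad \sigma_{x+\ei,x-\ej}(x,x)=\frac{V_{ij}(x)g_j(x-\ej)}{g_i(x)}.\end{equation}
On a lone path these define the two scalars. Then (\ref{real}) says that their product is 1, which is (\ref{E4}).

On a plaquette, the left sides of (\ref{diag}) are already known. After shifting the base point, the first equation is (\ref{E1}), or equivalently
\[ \frac{\rho_{ji}-1}{\rho_{ij}}=U_{ji}(x+\ej)\frac{g_i'(x)}{g_j'(x)}.\]
This turns the rest of (\ref{closed}) into (\ref{E2}). The second equation, with $i,j$ exchanged, is $1-1/\tilde\rho_{ij}=V_{ji}(x+\ei)g_i(x)/g_j(x)$. Its left side is $1-\lambda/\rho_{ij}=-(\rho_{ji}-1)/\rho_{ij}$, so it becomes (\ref{E3}). We have now used every condition and each step is reversible. Along the way $\sigma$ was determined as stated. \endproof

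For $U=1$ the equations say that $g_j'$ depends only on $x_j$ and that $\phi_j$ is constant. The K\"ahler QRGs of the Grassmann calculus are thus products of one-dimensional ones.

\section{General solution for $\Z^d$}\label{secgen}

\subsection{Classification of K\"ahler geometries}

The data for a solution are a matrix $M\in GL_d(\R)$, row vectors $v_1,\dots,v_d\in\R^d$ and functions $f_j,k_j:\Z\to\R$. Let $\Psi(x)$ have rows $v_iM^{x_i}$ and let $f(x)$ be the column with entries $f_i(x_i)$. We set
\begin{equation}\label{tauH} \tau(x)=\det\Psi(x),\qquad H_j(x)=f_j(x_j+1)-v_jM^{x_j+1}\Psi(x)^{-1}f(x),\end{equation}
and call the data {\em admissible} if $\tau$, the $k_j$ and the $H_j$ are nowhere zero. Here $H_j$ is the ratio of a $(d+1)\times(d+1)$ determinant to $\tau$. If $\tau$ is nowhere zero, then so are the $H_j$ for generic $f_j$.

\begin{theorem}\label{main} For admissible data, the metric
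\begin{equation}\label{sol} g_{x\to x+\ej}=k_j(x_j)H_j(x),\qquad g_{x+\ej\to x}=k_j(x_j)H_j(x)\frac{\tau(x)}{\tau(x+\ej)}\end{equation}
has a unique K\"ahler QLC for the exterior algebra $\Omega_\psi$ with $\psi_i(m)=k_i(m)v_iM^m$. Every K\"ahler QRG on $\Z^d$, of any signature, arises in this way.
\end{theorem}
\proof In a K\"ahler QRG, (\ref{E4}) shows that $U_{ii}$ is nowhere zero. By Lemma~\ref{stackel} we may therefore assume that $\Omega=\Omega_\psi$, with $\psi$ as yet arbitrary. In this proof $\Psi$ has rows $\psi_i(x_i)$ and $\tau=\det\Psi$. We solve the equations of Lemma~\ref{local} in four steps.

(1) {\em Rescaling.} Multiply $\psi_i$, $g_i$ and $g_i'$ by the same nowhere zero function $k_i(x_i)$. Then $U_{ji}$ is multiplied by $k_j(x_j-1)/k_i(x_i)$ and $V_{ji}$ by $k_j(x_j)/k_i(x_i-1)$, while $\mu$ is unchanged. Equations (\ref{E1})--(\ref{E4}) are preserved.

(2) {\em The function $\mu$.} Let $N(x)=\Psi(x+\one)\Psi(x)^{-1}$, so that $V(x)=N(x-\one)$. By Cramer's rule, $\tau_{ji}=\tau N_{ji}$ is the determinant of $\Psi(x)$ with row $i$ replaced by $\psi_j(x_j+1)$. Likewise $\tau U_{ji}$ is the determinant with row $i$ replaced by $\psi_j(x_j-1)$. Thus
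\begin{equation}\label{cram1} N_{ii}(x)=\frac{\tau(x+\ei)}{\tau(x)},\qquad U_{ii}(x)=\frac{\tau(x-\ei)}{\tau(x)}.\end{equation}
For $i\ne j$, the determinant $\tau_{ji}$ does not depend on $x_i$, and exchanging two rows gives
\begin{equation}\label{cram2} -\tau(x+\ej)U_{ji}(x+\ej)=\tau_{ji}(x)=\tau(x+\ei)N_{ji}(x+\ei).\end{equation}
The matrix $\Psi(x+\ei+\ej)\Psi(x)^{-1}$ is the identity with rows $i,j$ replaced by those of $N(x)$. Its determinant gives
\begin{equation}\label{pluck} \tau(x)\tau(x+\ei+\ej)=\tau(x+\ei)\tau(x+\ej)-\tau_{ij}(x)\tau_{ji}(x).\end{equation}
By (\ref{cram2}) and (\ref{pluck}), $\tau$ solves (\ref{E2}). A function $\mu$ solves (\ref{E2}) precisely when $\mu/\tau$ is a product of functions of the separate coordinates. After a rescaling as in (1), we can assume that $\mu=\tau$.

(3) {\em The matrix $M$.} With $\mu=\tau$, (\ref{cram2}) turns (\ref{E3}) into $V_{ji}=N_{ji}$ for $i\ne j$, and (\ref{cram1}) turns (\ref{E4}) into $V_{ii}=N_{ii}$. Together they say that
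\[ N(x+\one)=N(x).\]
This holds if $\psi_i(m)=v_iM^m$, as then $N=\Psi M\Psi^{-1}$. Conversely, suppose that it holds and define $M(x)=\Psi(x)^{-1}\Psi(x+\one)$. Then
\[ M(x+\one)=\Psi(x+\one)^{-1}N(x)\Psi(x+\one)=M(x).\]
Now $M(x)$ is the unique matrix with $\psi_l(x_l)M(x)=\psi_l(x_l+1)$ for all $l$. Being equal to $M(x+\one)$, it also sends $\psi_i(x_i+1)$ to $\psi_i(x_i+2)$. So it has the property that defines $M(x+\ei)$. Hence $M$ is constant and $\psi_i(m)=\psi_i(0)M^m$.

(4) {\em The metric.} Only the linear equation (\ref{E1}) remains. Define column vectors $\eta_j(x)=g_j'(x)\Psi(x)^{-1}\ej$ and their circulation around a plaquette,
\[ C=\eta_j(x)+\eta_i(x+\ej)-\eta_i(x)-\eta_j(x+\ei).\]
We have $\psi_l(x_l)C=0$ for $l\ne i,j$, while
\[ \psi_j(x_j)C=g_j'(x)+U_{ji}(x+\ej)g_i'(x+\ej)-g_j'(x+\ei),\]
and similarly for $\psi_i(x_i)C$. So (\ref{E1}) holds exactly when all circulations vanish, i.e., when $\eta_j(x)=P(x+\ej)-P(x)$ for some $P:\Z^d\to\R^d$.

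The differences of $P$ have the form $\eta_j$ precisely when $\psi_l(x_l)P(x)$ is independent of $x_j$ for all $l\ne j$. This means that $P=\Psi^{-1}f$ for some functions $f_l(x_l)$. Finally, applying $\psi_j(x_j+1)$ to $P(x+\ej)-P(x)=\eta_j(x)$ gives
\[ H_j(x)=g_j'(x)N_{jj}(x)=g_j'(x)\frac{\tau(x+\ej)}{\tau(x)}=g_j(x).\]
Undoing the rescaling gives (\ref{sol}). Uniqueness of the connection is part of Lemma~\ref{local}. \endproof

Equations (\ref{E1})--(\ref{E3}) are of the type that relate the forward and backward data of a quadrilateral lattice in \cite{DS}, and the periodicity in step (3) is analogous to the d-invariant reduction there.

\subsection{An obstruction without the K\"ahler condition}

It is natural to ask whether other connections could accommodate an arbitrary metric. They cannot. The argument below is modelled on the constraint found for the calculus $\Omega_{min}$ in \cite{BegMa:gra}.

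\begin{proposition}\label{nogo} Suppose that $g$ has a torsion free metric compatible bimodule connection for $\Omega_\psi$, not necessarily K\"ahler or $*$-preserving. Let $w=x+\ei$. Then the $2d-2$ differences
\[ g_{w\to w\pm\ej}-g_{x\to x\pm\ej}\qquad(j\ne i)\]
lie in a subspace of dimension at most $d$ determined by $\psi$. For the Grassmann calculus, $g_{x\to x+\ej}-g_{x\to x-\ej}$ depends only on $x_j$.
\end{proposition}
\proof Both $\sigma+\id$ and $\sigma^{-1}+\id=(\sigma+\id)\sigma^{-1}$ take values in $\ker\wedge$. Let $y=x\pm\ej$ and $u=w\pm\ej$. Then
\[ \sigma_{xu}^{-1}(y,w)=1+\sigma_{xu}^{-1}(w,w),\qquad \sigma_{yw}(u,x)=1+\sigma_{yw}(x,x).\]
Insert these in (\ref{met}), and rewrite the diagonal entries using the cases $y=w$ and $u=x$ of (\ref{met}). The result is
\[ g_{w\to u}-g_{x\to y}=g_{w\to x}\,\sigma_{xx}^{-1}(y,w)-g_{x\to w}\,\sigma_{ww}(u,x).\]
The entries on the right are off-diagonal, so they are components of elements of $\ker\wedge$. By (\ref{relpsi}) and $w_j=x_j$, there is one column vector $\zeta$ such that the right side is $\psi_j(x_j)\zeta$ for the upper sign and $\psi_j(x_j-1)\zeta$ for the lower sign, for all $j\ne i$. For the Grassmann calculus $\psi_j$ is constant, so the two signs give the same value. \endproof

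So a generic metric has no QLC for any $\Omega_\psi$ when $d\ge3$, and none for the Grassmann calculus when $d\ge2$. This remains true among edge-symmetric metrics. In the Grassmann case, the weight $g_j$ of such a metric must be a function of $x_j$ plus a function of the other coordinates.

\section{Alcoves and $q$-deformation}\label{secq}

Let $q=e^{\imath\pi/L}$ and $D_q(x)=\prod_{i<j}(x_i-x_j)_q$. The points of $X_L$ label the irreducible representations of $U_q(gl_d)$ at level $L-d$, and $D_q$ is their quantum dimension up to a constant. On forward 2-paths in $X_L$, define
\begin{gather*} \check R(e^i\tens e^i)=q^2e^i\tens e^i,\qquad \check R(e^i\tens e^j)=(r_{ij}-1)\,e^i\tens e^j+r_{ij}\,e^j\tens e^i\quad(i\ne j),\\ r_{ij}=q\,\frac{(x_i-x_j-1)_q}{(x_i-x_j)_q}.\end{gather*}
This is the seminormal form of the Hecke algebra generator \cite{Wen}, also known as the trigonometric dynamical $R$-matrix of $U_q(gl_d)$, see \cite{EV}.

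\begin{theorem}\label{alcove} Let $L>d\ge2$.

(a) If a positive metric on $X_L$ has a K\"ahler QLC for some exterior algebra factorisable in degree 2, then there is a constant $c>0$ with
\[ \phi_i(x)=c\,\frac{D_q(x+\ei)}{D_q(x)}=c\prod_{j\ne i}\frac{(x_i-x_j+1)_q}{(x_i-x_j)_q}.\]

(b) There is a family of such geometries with $c=1$, containing $d$ arbitrary positive functions of one variable. When these have period $n$ with $nd>4$, the geometry descends to the finite graph $X_L/n\Z\one$.

(c) For the geometries in (b), $\sigma=(\id\tens G)\check R(G^{-1}\tens\id)$ on $\Omega^{1,0}\tens_A\Omega^{1,0}$, where $G$ multiplies each forward arrow by a nonzero number.
\end{theorem}
\proof (b) Put $\vartheta=\pi/L$ and
\[ \psi(t)=\big(\cos^{d-1-r}(\vartheta t)\,\sin^r(\vartheta t)\big)_{r=0,\dots,d-1}.\]
The components span the kernel of the real operator $\mathcal L=\prod_{r=0}^{d-1}(\partial_t-\imath\vartheta(d-1-2r))$. So $\psi(t+1)=\psi(t)M$ for a constant matrix $M$, and also $\psi(t+L)=\pm\psi(t)$. We use (\ref{tauH}) with all $v_i=\psi(0)$ and all $f_j(t)=e^t$. Then $\tau=\prod_{i<j}\sin\vartheta(x_j-x_i)$ is a multiple of $D_q$. It is nonzero on $X_L$ and vanishes at the neighbouring points outside.

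For $x\in X_L$ let $N=\Psi M\Psi^{-1}$. Take $V$ and $U$ to be the submatrices of $N$ and $N^{-1}$ given by the arrows present. If the forward step $i$ is blocked then $\psi(x_i+1)=\pm\psi(x_{i-1})$, so row $i$ of $N$ is supported in column $i-1$, which is deleted. In the same way, deleted rows of $N^{-1}$ are supported in deleted columns. Hence $U$ and $V$ are mutually inverse and define an exterior algebra factorisable in degree 2.

The computations in the proof of Theorem~\ref{main} are local. They give (\ref{E1})--(\ref{E3}) on plaquettes and (\ref{E4}) on straight paths, with $\mu=\tau$. On a lone path with $i\ne j$ we have $\tau(x+\ei-\ej)=0$. Also $\tau_{ji}(x-\ej)=-\tau(x)U_{ji}(x)$ and $\tau_{ij}(x-\ej)=\tau(x)V_{ij}(x)$, so (\ref{pluck}) at $x-\ej$ is (\ref{E4}).

It remains to find the sign of $H_j(x)$ when $x,x+\ej\in X_L$. The function $h(t)=e^t-\psi(t)\Psi(x)^{-1}f(x)$ vanishes at $x_1,\dots,x_d$, and $H_j(x)=h(x_j+1)$. Moreover $\mathcal Lh=\mathcal Le^t>0$. These $d+1$ points lie in an open interval of length $L$, say with centre $t_0$, on which $z=\tan\vartheta(t-t_0)$ is an increasing coordinate. There the operator
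\[ h\mapsto\frac{\extd^d}{\extd z^d}\Big(\frac{h}{\cos^{d-1}\vartheta(t-t_0)}\Big)\]
has order $d$, positive leading coefficient and the same kernel as $\mathcal L$. It is therefore $\mathcal L$ times a positive function. By the remainder formula for Lagrange interpolation, $h(t)$ has the sign of $\prod_i(t-x_i)$. So $H_j(x)$ is nonzero with sign $(-1)^{j-1}$.

We now rescale as in step (1) by $k_j(m)=(-1)^{j-1}e^{-m}\kappa_j(m)$, with arbitrary $\kappa_j>0$. The metric (\ref{sol}) is then positive. Since $H_j(x+\one)=eH_j(x)$ and $N,\tau$ are invariant under $\one$, the whole geometry is invariant under $n\one$ if the $\kappa_j$ have period $n$. For $nd>4$ the quotient has no new closed walks of length at most 4, so the geometry descends.

(a) Take $\mu>0$ in Lemma~\ref{local} and extend it by zero outside $X_L$. Equations (\ref{E2}) and (\ref{E3}) at $x-\ej$, together with (\ref{E4}), give
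\[ V_{ij}(x)U_{ji}(x)=\frac{\mu(x+\ei)\mu(x-\ej)}{\mu(x)^2}-(1-\delta_{ij})\frac{\mu(x+\ei-\ej)}{\mu(x)}\]
whenever $x,x+\ei,x-\ej\in X_L$. If instead $x-\ej\notin X_L$, the right side is zero by closure under minima. Put $B\mu(x)=\sum_j\mu(x-\ej)$. Summing over $j$ and using $VU=1$, we find
\[ \frac{B\mu(x+\ei)}{\mu(x+\ei)}=\frac{B\mu(x)}{\mu(x)}.\]
So $\mu$ is a positive eigenfunction of $B$. By (b), so is $D_q$.

The slices $\sum_ix_i=t$ of $X_L$ are finite, and $B$ takes functions on one slice to functions on the next. Identify slices $t$ and $t+d$ by translation. Then $B^d$ is a nonnegative square matrix, and the entries of $B^{dm}$ count forward paths from $x$ to $y+m\one$. By Section~\ref{secalc} they are all positive for large $m$. By the Perron--Frobenius theorem, the images of the positive cone under $B^{dm}$ intersect in a single ray. The restriction to a slice of any positive eigenfunction of $B$ lies in all these images. Hence $\mu=c_tD_q$ on slice $t$, and the eigenvalue equations show that $c_{t+1}/c_t$ is constant.

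(c) Formula (\ref{sig}) is unchanged by the rescaling, so we take $k_j=1$. It says that $\sigma=(\id\tens G_f)\sigma_0(G_f^{-1}\tens\id)$, where $G_f$ multiplies $\omega_{x\to x+\ei}$ by $g_i'(x)$ and $\sigma_0$ depends only on $U$. It is thus enough to find one choice of $f$, possibly complex, for which (\ref{sig}) is $\check R$. A change of basis, which affects neither $U$ nor $H_j$, gives $\psi(m)=q^{(1-d)m}(1,q^{2m},\dots,q^{2(d-1)m})$. Take $f_j(m)=q^{(d+1)m}$ and put $z_i=q^{2x_i}$. Lagrange interpolation gives
\begin{gather*} g_j'(x)=(q^2-1)q^{(1-d)x_j}z_j\prod_{l\ne j}(z_j-z_l)\ne0,\\ U_{ij}(x+\ei)=q^{(1-d)(x_i-x_j)}\frac{(1-q^2)z_i}{z_j-q^2z_i}\prod_{l\ne i,j}\frac{z_i-z_l}{z_j-z_l}\quad(i\ne j).\end{gather*}
For $i\ne j$, the two coefficients in (\ref{sig}) are then $r_{ij}-1$ and $r_{ij}=(z_i-q^2z_j)/(z_i-z_j)$, the latter vanishing on lone paths. For $i=j$, (\ref{cram1}) gives the coefficient $q^2$. \endproof

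For $d=2$ and $L=n+1$, the transverse coordinate $m=x_1-x_2$ runs over the nodes $1,\dots,n$ of $A_n$. Part (a) with $c=1$ gives $\phi_1=(m+1)_q/(m)_q$ and $q=e^{\imath\pi/(n+1)}$, which is the result of \cite{ArgMa}. From this point of view $A_n$ enters as an alcove of rank one rather than as a Dynkin diagram. The Perron--Frobenius argument in (a) is a counterpart of the one used for trees in \cite{Ma:tree}. There is also a spin chain. The graph $X_L$ covers the configuration space of $d$ hard-core particles on a ring of $L$ sites, whose adjacency operator is the XX Hamiltonian, and $D_q$ is its Perron--Frobenius state.

\section{Laplacian, curvature and the continuum limit}\label{seclim}

We now take $M$ unipotent, which corresponds to $q=1$. Let $\eps>0$ be a lattice spacing and put $y_i=y_i^0+\eps x_i$, where $y_i^0-y_j^0\notin\eps\Z$ for $i\ne j$. In Theorem~\ref{main}, choose $v_iM^{x_i}=(1,y_i,\dots,y_i^{d-1})$ and $f_i=y_i^d/\eps$, and regard $k_j$ as a function of $y_j$. The data are admissible. Write $\Delta_j=\prod_{l\ne j}(y_j-y_l)$ and $\ell_i(t)=\Delta_i^{-1}\prod_{l\ne i}(t-y_l)$. Then
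\begin{gather} g_j=k_j(y_j)\prod_{l\ne j}(y_j+\eps-y_l),\qquad g_j'=k_j(y_j)\Delta_j,\label{rat}\\
U_{ji}=\frac{k_j(y_j-\eps)}{k_i(y_i)}\,\ell_i(y_j-\eps),\qquad V_{ji}=\frac{k_j(y_j)}{k_i(y_i-\eps)}\,\ell_i(y_j+\eps).\notag\end{gather}

\subsection{Separation of the Laplacian}

\begin{proposition}\label{lap} For the metric (\ref{rat}), the Laplacian $\square=(\ ,\ )\nabla\extd$ is
\[ \square=-2\sum_j\frac{\mathcal D_j}{\Delta_j},\qquad \mathcal D_jF(x)=\frac{F(x+\ej)-F(x)}{k_j(y_j)}+\frac{F(x-\ej)-F(x)}{k_j(y_j-\eps)}.\]
If $\mathcal D_ju_j=E(y_j)u_j$ for functions $u_j(x_j)$ and a common polynomial $E(t)=\sum_{r<d}E_rt^r$, then $\prod_ju_j$ is an eigenfunction with eigenvalue $-2E_{d-1}$.
\end{proposition}
\proof From the form of $\nabla$,
\[ \square F(x)=-\sum_{p}(F(p)-F(x))\Big(\frac1{g_{p\to x}}+\sum_r\frac{\sigma_{xx}(r,p)}{g_{r\to x}}\Big),\]
with sums over the neighbours of $x$. For a polynomial $Q$ of degree less than $d$, the sum $\sum_jQ(y_j)/\Delta_j$ is its coefficient of $t^{d-1}$. Taking $Q(t)=\ell_i(t\mp\eps)$ shows that the sum over $r$ equals $1/g_{p\to x}$ for $p=x\pm\ei$. This gives the formula, and taking $Q=E$ gives the last assertion. \endproof

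The three-term equations for the $u_j$ are of Baxter type, as in Sklyanin's separation of variables for spin chains \cite{Skl}.

\subsection{Classical limit of the connection and curvature}

Let $O\subset\R^d$ be an open box on which the $y_i$ are distinct and the $k_j$ are smooth and nonzero. Outside it, the $k_j$ may take any nonzero values. Let $\nabla^{LC}$ be the Levi-Civita connection on 1-forms of
\begin{equation}\label{ben} \mathsf g=\sum_j\gamma_j\,\extd y_j\tens\extd y_j,\qquad \gamma_j=k_j(y_j)\Delta_j.\end{equation}
Both on the lattice and classically, the curvature is $R_\nabla=(\extd\tens\id-\id\wedge\nabla)\nabla$.

The lattice has $2d$ basic forms. To compare with $O$, let $\varpi$ be the substitution $e^{\pm i}\mapsto\pm\extd y_i$, with coefficients kept on the left. It is well defined on $\Omega^2$, since it kills every $e^a\wedge e^{-a}$. For smooth $F$ it sends the lattice differential of $F$ to $2\eps\,\extd F+O(\eps^2)$, which explains the normalisations below.

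\begin{theorem}\label{limit} For the geometry (\ref{rat}), uniformly on compact subsets of $O$, we have $\varpi(g)=-2\mathsf g+O(\eps)$ and
\[ \frac{\varpi(\nabla e^a)}{2\eps}=\nabla^{LC}\varpi(e^a)+O(\eps),\qquad \frac{\varpi(R_\nabla e^a)}{4\eps^2}=R_{\nabla^{LC}}\varpi(e^a)+O(\eps).\]
\end{theorem}
\proof The first claim is immediate. The coefficients of $\sigma$ are smooth in $(y,\eps)$ and reduce to the flip at $\eps=0$. Let $s_i$ be the coefficient in (\ref{sig}) for $i=j$. By Lemma~\ref{local},
\[ \nabla e^i=-\sum_{j\ne i}(\rho_{ij}-1)(e^i\tens e^j+e^j\tens e^i)-(s_i-1)e^i\tens e^i-\sum_j(U_{ji}-\delta_{ji})e^{-j}\tens e^j.\]
Up to $O(\eps^2)$, and for $j\ne i$, equations (\ref{sig}) and (\ref{E1}) give
\[ \rho_{ij}-1=\eps\frac{\partial_j\gamma_i}{\gamma_i},\qquad s_i-U_{ii}=\eps\frac{\partial_i\gamma_i}{\gamma_i},\qquad U_{ji}=\eps\frac{\partial_i\gamma_j}{\gamma_i}.\]
So $\varpi(\nabla e^i)/2\eps=-\sum\Gamma^i_{jl}\,\extd y_j\tens\extd y_l+O(\eps)$, where the nonzero coefficients are
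\[ \Gamma^i_{ij}=\Gamma^i_{ji}=\frac{\partial_j\gamma_i}{2\gamma_i},\qquad\Gamma^i_{ii}=\frac{\partial_i\gamma_i}{2\gamma_i},\qquad\Gamma^i_{jj}=-\frac{\partial_i\gamma_j}{2\gamma_i}.\]
These are the Christoffel symbols of $\mathsf g$. The result for $e^{-i}$ follows from $\nabla e^{-i}=-\sigma\dagger\nabla e^i$, because $\sigma\dagger(e^a\tens e^b)=e^{-a}\tens e^{-b}+O(\eps)$.

Now write $\nabla e^a=\eps\sum C^a_{bc}\,e^b\tens e^c$, with $C$ smooth in $(y,\eps)$. Put $\beta^a_c=\frac12\sum_bC^a_{bc}|_{\eps=0}\,\varpi(e^b)$. We have shown that $\nabla^{LC}\varpi(e^a)=\sum_c\beta^a_c\tens\varpi(e^c)$ for all $2d$ values of $a$. On the lattice,
\[ R_\nabla e^a=\eps\sum(\extd C^a_{bc}\wedge e^b+C^a_{bc}\,\extd e^b)\tens e^c-\eps\sum C^a_{bc}\,e^b\wedge\nabla e^c.\]
Here $\extd e^b=e^b\wedge e^{-b}+e^{-b}\wedge e^b$ is killed by $\varpi$, and moving a coefficient past $e^b$ changes it by a relative order $\eps$. Hence
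\[ \frac{\varpi(R_\nabla e^a)}{4\eps^2}=\sum_c\big(\extd\beta^a_c\tens\varpi(e^c)-\beta^a_c\wedge\nabla^{LC}\varpi(e^c)\big)+O(\eps),\]
and the sum is the classical curvature. \endproof

\begin{corollary} For $d\ge2$, every $d$-dimensional space of constant curvature, of any signature, is locally the limit of K\"ahler QRGs on $\Z^d$ in the sense of Theorem~\ref{limit}.
\end{corollary}
\proof It is classical that (\ref{ben}) has constant curvature $K$ when $k_j=1/p(y_j)$ for a common polynomial $p(t)=-4Kt^{d+1}+\cdots$ of degree at most $d+1$. These are elliptic coordinates, see \cite{Kal,BKM}. For any $K$ we can choose $p$ with at least $d$ simple real roots. Placing $y_1>\cdots>y_d$ suitably among the roots gives any signs for the $\gamma_j$. Spaces of constant curvature with the same $K$ and signature are locally isometric. \endproof

The limit of $\eps^{-2}\square$ is $-2\sum_j\Delta_j^{-1}\partial_jk_j^{-1}\partial_j$. In general this differs from $-2$ times the Laplace--Beltrami operator by a first order term, because the inverse metric also sees the $d$ directions that $\varpi$ discards.

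\section{Concluding remarks}

In the K\"ahler case, the QLC equations on a lattice of any dimension have a closed-form general solution. Curved solutions appear only when the relations among back-and-forth paths are allowed to vary, and these relations are governed by a St\"ackel matrix. The metrics (\ref{ben}) are also the base metrics of orthotoric K\"ahler manifolds \cite{ACG}. This suggests that the $d$ extra cotangent directions of the lattice become torus directions in the limit, but we have not established this.

Several problems remain. Outside the K\"ahler class we have only the obstruction in Proposition~\ref{nogo}. On alcoves we have shown that the direction coefficients are forced, but we have not classified all exterior algebras and metrics. It would also be interesting to know whether the other classical quantum groups arise from non-K\"ahler connections on their alcoves.

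For quantum gravity, Theorem~\ref{main} shows that the K\"ahler sector has only functions of one variable as degrees of freedom. For fixed $M$, $v_i$ and $k_i$ the metric is linear in the $f_j$, so the positive metrics form a convex cone. This gives a natural domain for a functional integral in any dimension, and Theorem~\ref{alcove} provides finite graphs on which to study it.

\end{document}
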